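\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of Alibegovi\'c's combination theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Alibegovi\'c's combination theorem for trees of
hyperbolic spaces. Loops are simplified by three moves of bounded area, and a
farthest point argument shows that a move is available. This gives a linear
isoperimetric inequality directly. As an application, we recover the relative
hyperbolicity of limit groups.
\end{abstract}

\section{Introduction}

Dahmani \cite{Dah} and Alibegovi\'c \cite{Ali} proved that Sela's limit groups
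are hyperbolic relative to their maximal noncyclic abelian subgroups.
Alibegovi\'c derived this from a combination theorem in which an edge space
has to be undistorted on one side only. Her proof follows Bestvina and Feighn
\cite{BF}. It takes a disk whose walls have minimal length, resolves the
complementary polygons by trees, bounds the area by $O(n\log n)$, and then
uses the theorem that a subquadratic isoperimetric inequality implies a linear
one.

For amalgams and HNN extensions with edge groups undistorted on both sides,
there is earlier work of Kharlampovich and Myasnikov \cite{KM}. For finite
complexes one can also argue through relative hyperbolicity, in three steps.
First, an almost malnormal quasiconvex family in a hyperbolic group is a
peripheral structure \cite{Bow,OsE}. Next, relatively hyperbolic groups can be
combined along peripheral subgroups \cite{Dah,OsA,BW}. Finally, a group which
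is hyperbolic relative to hyperbolic subgroups is hyperbolic \cite{OsM}.
Bigdely and Wise \cite{BW} have a very short proof of the second step, but it
takes as its input the geometric work done in the first.

The proof in Section \ref{s2} uses only thin triangles and the stability of
quasigeodesics. It needs no minimal disks, no estimates for polygons with many
sides, no subquadratic criterion and no relative hyperbolicity. It also
applies to spaces which are not locally finite, and we use this in Section
\ref{s3} to treat limit groups.

Several ingredients are borrowed. Shortening a loop at bounded cost is the
idea of Dehn's algorithm. Looking at a vertex farthest from a base point is
the device in Rips's proof that his complex is contractible
\cite[III.$\Gamma$.3.23]{BH}. The move we call a pinch is a version, for
loops, of the surgeries in \cite{Ali,OsA} and of the splitting of words in
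\cite{OsE}. Our observation is that one farthest vertex, in any good vertex
space the loop visits, is enough to find a move.

\section{A combination theorem}\label{s2}

A {\it tree of spaces} over a tree $T$ consists of a connected 2-complex $X_v$
for each vertex $v$, a connected graph $X_e$ for each edge $e$, and a map
$\phi=\phi_{e,v}:X_e\to X_v$ for each endpoint $v$ of $e$. These maps take
vertices to vertices and edges to edge paths. The total space $X$ is the union
of their mapping cylinders. The cylinder of $\phi_{e,v}$ has one 2-cell for
each edge of $X_e$. For each vertex $s$ of $X_e$ it has an edge $\rho_s$ from
$\phi(s)$ to $s$, which we call a {\it rung}. We write $d_v$ and $d_e$ for the
path metrics on the 1-skeleta of $X_v$ and $X_e$, with edges of length 1. When
$v$ is understood, $Y_e\subset X_v$ denotes the image of the vertex set of
$X_e$.

Paths and loops are edge paths, and $\ell$ denotes length. The {\it area} of a
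loop is the least number of conjugates of boundaries of 2-cells, with either
orientation, whose product is that loop up to backtracking. A finite complex
is {\it negatively curved} if loops in its universal cover have area at most a
constant times their length.

Let $M$ be a finite graph of finite negatively curved complexes, with
connected, $\pi_1$-injective edge spaces. The conditions below and the
conclusion of the theorem depend only on the associated graph of groups, so we
may assume that $M$ is built from mapping cylinders. Its universal cover is
then a tree of spaces $X$, once we discard the cells of dimension at least 2
in the edge spaces, the cylinders on them, and all cells of dimension at least
3. Discarding cells cannot decrease area.

A geodesic space has {\it $\delta$-thin triangles} if, for all geodesics
$[x,y]$ and $[x,z]$, the two points on them at distance $r$ from $x$ are at
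most $\delta$ apart whenever
\[ r\le (y\cdot z)_x=\tfrac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr). \]
Each side of a geodesic triangle then lies within $\delta$ of the union of the
other two. The following lemma replaces the resolution of polygons.

\begin{lemma}\label{far}
Let $F$ be a finite nonempty subset of a space with $\delta$-thin triangles.
There is $x\in F$ such that, for all $y,z\in F$ and
$0\le r\le\frac12\min\{d(x,y),d(x,z)\}$, the points of $[x,y]$ and $[x,z]$ at
distance $r$ from $x$ are at most $2\delta$ apart.
\end{lemma}

\begin{proof}
Fix a point $o$, and let $x\in F$ be farthest from $o$. Since
$d(y,o)\le d(x,o)$, we have $(y\cdot o)_x\ge\frac12 d(x,y)\ge r$, and likewise
for $z$. So both points are within $\delta$ of the point of $[x,o]$ at
distance $r$ from $x$.
\end{proof}

Alibegovi\'c imposes three conditions on $M$, which we state in $X$.

\medskip
{\it Partial qi-embedded condition.} For each edge $e$, at least one of the
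two maps $\phi_{e,v}$ is a quasi-isometric embedding, with constants
independent of $e$.

{\it Qi-consistency condition.} If $\phi_{e,v}$ is a quasi-isometric embedding
for one edge $e$ at $v$, then it is one for every edge at $v$. Such a vertex
is called {\it good}.

{\it Compact intersection condition.} If $e\ne f$ are edges at a good vertex
$v$, then for each $r$ the closed $r$-neighborhoods $N_r(Y_e)$ and $N_r(Y_f)$
in $X_v$ have compact intersection.
\medskip

We will work with a uniform version of these conditions. A tree of spaces is
{\it admissible} if there are a set of {\it good} vertices containing an
endpoint of every edge, constants $A,\tau\ge1$ and $\delta\ge0$, and a
function $D\ge0$, such that:
\begin{enumerate}
\item[(U1)] Every loop $\gamma$ in a vertex space has area at most
$A\ell(\gamma)$ there, and the maps $\phi$ take edges to paths of length at
most $\tau$.
\item[(U2)] If $v$ is good, then $d_v$ has $\delta$-thin triangles, and
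$d_e(s,s')\le\tau d_v(\phi(s),\phi(s'))+\tau$ for every edge $e$ at $v$ and
all vertices $s,s'$ of $X_e$.
\item[(U3)] If $v$ is good and $e\neq f$ are edges at $v$, then
$\diam\bigl(N_r(Y_e)\cap N_r(Y_f)\bigr)\le D(r)$ for all $r$.
\end{enumerate}

\begin{remark}\label{unif}
If $M$ satisfies the three conditions, then $X$ is admissible. Indeed, a
linear isoperimetric inequality with 2-cells of bounded perimeter gives thin
triangles \cite[III.H.2.9, III.H.1.17]{BH}, so (U1) and (U2) hold because $M$
is finite. For (U3), fix $r$. The stabilizer of $v$ acts cocompactly on $X_v$,
and a bounded set meets $Y_e$ for only finitely many $e$. So the pairs $(e,f)$
for which the intersection is nonempty fall into finitely many orbits, and we
take $D(r)$ to be the largest of the resulting diameters.
\end{remark}

The first assertion below is \cite[Theorem 2.3]{Ali}. By Remark \ref{unif}, it
follows from the second.

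\begin{thm}\label{comb}
A finite graph of negatively curved spaces which satisfies the partial
qi-embedded, qi-consistency and compact intersection conditions is negatively
curved. More generally, every admissible tree of spaces $X$ satisfies a linear
isoperimetric inequality.
\end{thm}

By (U1), (U2) and the stability of quasigeodesics \cite[III.H.1.7]{BH}, there
is $\sigma=\sigma(\delta,\tau)$ such that, in a good vertex space, every
geodesic with endpoints in $Y_e$ lies in $N_\sigma(Y_e)$. Fix an integer
$t>6\delta+2\sigma$ and put
\[ K=2t+2D(2t),\qquad L=\tau(2K+1). \]
If $v$ is good and $d_v(\phi(s),\phi(s'))\le 2K$, then by (U2) there is a path
$\eta$ in $X_e$ from $s$ to $s'$ of length at most $L$. The strip of 2-cells
over $\eta$ shows that
\begin{equation}\label{strip}
\Area\bigl(\rho_s\,\eta\,\rho_{s'}^{-1}\,\phi(\eta)^{-1}\bigr)\le L.
\end{equation}
We call such a path $\eta$ {\it short}.

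We now define three moves on a loop $\gamma$, which we consider up to cyclic
permutation and inversion. In each of them $v$ is a good vertex, and the rungs
belong to the cylinder of a single map $\phi_{e,v}$.

\begin{itemize}
\item {\it Shortcut.} Suppose $\gamma$ has a subpath in $X_v$ of length at
most $K$ which is not a $d_v$-geodesic. Replace it by a geodesic.

\item {\it Slide.} Suppose $\gamma$ has a subpath $\alpha\rho_s$, where
$\alpha$ is a path in $X_v$ starting at $y$ and
$d_v(y,Y_e)<\ell(\alpha)\le K$. Choose a path $\alpha'$ in $X_v$, shorter than
$\alpha$, from $y$ to some $\phi(s')\in Y_e$. Choose a short path $\eta$ from
$s'$ to $s$. Replace $\alpha\rho_s$ by $\alpha'\rho_{s'}\eta$.

\item {\it Pinch.} Suppose $\gamma=\rho_s\,\alpha\,\rho_{s'}^{-1}\beta$, where
$\alpha,\beta$ are arbitrary paths in $X$ and
$d_v(\phi(s),\phi(s'))\le K$. Choose a short path $\eta$ from $s$ to $s'$.
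Replace $\gamma$ by the two loops $\alpha\eta^{-1}$ and $\phi(\eta)\beta$.
\end{itemize}

Call a rung {\it good} if it has an endpoint in a good vertex space. Fix an
integer $N>(A+1)(2K+2\tau L)$. Give weight $N^2$ to good rungs, weight $N$ to
the edges of good vertex spaces, and weight 1 to all other edges. Let
$w(\gamma)$ be the sum of the weights along $\gamma$.

\medskip
{\it Claim 1:} If a move replaces $\gamma$ by one or two loops $\gamma_i$,
then
\[ \Area(\gamma)\le N+\sum\Area(\gamma_i)
\qquad\text{and}\qquad \sum w(\gamma_i)\le w(\gamma)-1. \]

{\it Proof of Claim.} A shortcut costs area at most $2AK$, and it lowers the
weight by at least $N$.

A slide costs the strip \eqref{strip} and a filling of the loop
$\alpha'\phi(\eta)\alpha^{-1}$ in $X_v$, so at most $L+A(2K+\tau L)$ in all.
It exchanges one good rung for another, saves at least one edge of weight $N$,
and adds at most $L<N$ edges of weight 1.

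A pinch costs only the strip \eqref{strip}. It removes two edges of weight
$N^2$ and adds at most $L+\tau L<N$ edges of weight at most $N$. \qed

\medskip
{\it Claim 2:} Every loop $\gamma$ which contains a good rung admits a move.

\smallskip
{\it Proof of Claim.} Suppose that $\gamma$ admits no move. Let $X_v$ be any
good vertex space that $\gamma$ visits, and write $d=d_v$. Apply Lemma
\ref{far} to the set $F$ of vertices of $\gamma$ in $X_v$, and fix one passage
of $\gamma$ through the resulting vertex $x$.

Walk along $\gamma$ from $x$ in each of the two directions. Stop after $t$
edges, or earlier if the next edge is a rung. In the second case we say that
the walk {\it exits}. Since $\gamma$ contains a rung, the two walks do not
overlap along $\gamma$. Together they form a subpath in $X_v$ of length at
most $2t\le K$. There is no shortcut, so this subpath is a geodesic.

Suppose that a walk exits after $u<t$ edges, at a vertex $a\in Y_e$, through a
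rung to $X_e$. Continue along $\gamma$ until it first returns to $X_v$, at a
vertex $b\in F$. As $T$ is a tree, it returns through a rung from the same
$X_e$, so $b\in Y_e$. There is no pinch, so $d(a,b)>K$. From the triangle with
vertices $x,a,b$ we get
\begin{equation}\label{exit}
d(x,b)>K-t\ge t
\qquad\text{and}\qquad
[x,b]\subset N_{u+\sigma+\delta}(Y_e).
\end{equation}

{\it Neither walk exits.} The walks end at points $y,z\in F$ at distance $t$
from $x$. Their midpoints are at distance $t$ from each other, since the two
walks form a geodesic. Lemma \ref{far} gives $t\le2\delta$, a contradiction.

{\it One walk exits.} Use the notation above for that walk, and let the other
end at $y\in F$, so that $d(x,y)=t$. By Lemma \ref{far}, the midpoint of
$[x,y]$ is within $2\delta$ of $[x,b]$. Hence \eqref{exit} gives
\[ d(y,Y_e)\le \tfrac t2+2\delta+(u+\sigma+\delta)<t+u. \]
But the subpath from $y$ through $x$ to $a$ has length $t+u$, and it is
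followed by a rung to $X_e$. So there is a slide, a contradiction.

{\it Both walks exit.} Say that they exit to $X_e$ and $X_f$, with return
points $b$ and $b'$. The two exit points are less than $K$ apart and there is
no pinch, so $e\ne f$. Let $q$ be the point of $[x,b]$ at distance $(K-t)/2$
from $x$. By \eqref{exit} and Lemma \ref{far}, $q$ is within $2\delta$ of
$[x,b']$. Thus $x$ and $q$ both lie within $t+\sigma+3\delta\le2t$ of each of
$Y_e$ and $Y_f$. Since $d(x,q)=\frac t2+D(2t)$, this contradicts (U3). \qed

\begin{proof}[Proof of Theorem \ref{comb}]
We show that $\Area(\gamma)\le Nw(\gamma)$, by induction on $w(\gamma)$.

Suppose first that $\gamma$ contains no good rung. Every edge of $T$ has a
good endpoint, so $\gamma$ lies in the union of one vertex space and the
cylinders attached to it. Pushing $\gamma$ down these cylinders uses at most
$\ell(\gamma)$ cells and gives a loop of length at most $\tau\ell(\gamma)$ in
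the vertex space. Hence $\Area(\gamma)\le(1+A\tau)\ell(\gamma)\le Nw(\gamma)$.

Otherwise $\gamma$ admits a move by Claim 2. By Claim 1 and induction,
\[ \Area(\gamma)\le N+N\sum w(\gamma_i)\le Nw(\gamma). \]
Therefore $\Area(\gamma)\le N^3\ell(\gamma)$ for every loop $\gamma$.
\end{proof}

\section{Application to limit groups}\label{s3}

We now deduce the application in \cite[Section 3]{Ali}, using relative
presentations where that paper uses horoballs. In recalling its class
$\mathcal C$, we make explicit that surfaces are hyperbolic, that edge groups
are distinguished up to conjugacy, and that trivial edge groups are allowed.

\begin{definition}
The groups of depth 0 in $\mathcal C$ are the finitely generated free groups,
the finitely generated free abelian groups and the fundamental groups of
closed hyperbolic surfaces. A finitely generated torsion-free group $G$ has
depth $\le n$ if it splits as a finite graph of groups with cyclic edge
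groups, in which each vertex $v$ has one of three types.
\begin{itemize}
\item {\it Abelian:} $G_v$ is a maximal abelian subgroup of $G$. No edge has
both ends at vertices of this type.
\item {\it Surface:} $G_v$ is the fundamental group of a compact surface with
boundary and negative Euler characteristic. The nontrivial edge groups at $v$
are the boundary subgroups, one for each boundary component.
\item {\it Lower:} $G_v$ has depth $\le n-1$. The nontrivial edge groups at
$v$ are pairwise nonconjugate maximal abelian subgroups of $G_v$.
\end{itemize}
\end{definition}

We use Osin's definition of relative hyperbolicity \cite{OsM}, which is
equivalent to Gromov's \cite{Hr}. The {\it table} of a group $P$ is the
presentation complex with a generator for each nontrivial element of $P$ and a
2-cell for each relation of length at most three.

\begin{definition}
Let $\mathcal P$ be a finite family of subgroups of $G$. Consider a one-vertex
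2-complex with fundamental group $G$, obtained from the wedge of the tables of
the members of $\mathcal P$ by adding finitely many cells. The group $G$ is
{\it hyperbolic relative to} $\mathcal P$ if, for some such complex, the
universal cover satisfies a linear isoperimetric inequality when the cells of
the tables are not counted. We call the complex a {\it model} if there is such
an inequality with all cells counted.
\end{definition}

The 1-skeleton $Z$ of the universal cover of a model is a relative Cayley
graph. It is hyperbolic, since the 2-cells have bounded perimeter, and $G$
acts on it freely. We need three standard facts about a torsion-free group $G$
which is hyperbolic relative to $\mathcal P$.
\begin{enumerate}
\item[(a)] If $P,P'\in\mathcal P$ and $P\cap hP'h^{-1}\ne1$, then $P$ and $P'$
are the same member of $\mathcal P$ and $h\in P$
\cite[Proposition 2.36]{OsM}.
\item[(b)] Let $g\ne1$ be conjugate into no member of $\mathcal P$. Then
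$i\mapsto g^i$ is a quasi-isometric embedding into $Z$
\cite[Corollary 4.20]{OsM}. Moreover, the group
\[ E(g)=\{h: hg^ih^{-1}=g^{\pm i}\text{ for some }i\ge1\} \]
is virtually cyclic \cite[Theorem 4.3]{OsE}, hence cyclic.
\item[(c)] For each $\epsilon$ there are $R$ and $B$ such that, given two
points of $Z$ at distance at least $R$, at most $B$ elements of $G$ move both
of them by at most $\epsilon$ \cite[Proposition 5.2]{OsH}.
\end{enumerate}

\begin{thm}\label{rh}
Every group in $\mathcal C$ is hyperbolic relative to a set of representatives
for the conjugacy classes of its maximal noncyclic abelian subgroups.
\end{thm}

\begin{proof}
We show by induction on depth that $G\in\mathcal C$ has a model relative to a
finite family $\mathcal P$ of noncyclic abelian subgroups. For a free group or
a closed hyperbolic surface group, take a finite presentation complex and the
empty family. For a noncyclic abelian group, take its table. This is a model,
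because any nonconstant loop can be shortened across one 2-cell.

For the inductive step, form a graph of spaces from models of the vertex
groups, with a circle or a point for each edge group. Let $X$ be its universal
cover, and declare the surface and lower vertices good. Condition (U1) is
clear. At a good vertex, the nontrivial edge groups are pairwise nonconjugate
maximal abelian subgroups; this holds for boundary subgroups of surfaces too.
They are cyclic, so their generators are not conjugate into the noncyclic
abelian peripheral subgroups. Thus (b) gives (U2).

\medskip
{\it Claim:} $X$ satisfies (U3).

\smallskip
{\it Proof of Claim.} Fix $r$ and a good vertex $v$. Edges with trivial group
contribute intersections of diameter at most $2r$. The other edges at $v$
correspond to the cosets $h\langle g\rangle$, where $h\in G_v$ and $g$ runs
through a finite list of generators of edge groups. After a translation, it is
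enough to consider $Y=\langle g\rangle$ and $Y'=h\langle g'\rangle$. Put
$c=hg'h^{-1}$. This element moves each point of $Y'$ by at most $\tau$.

Suppose that $N_r(Y)\cap N_r(Y')$ has very large diameter. Then
$g^m,g^n\in N_{2r}(Y')$ with $n-m$ very large. By the stability of
quasigeodesics, all $g^i$ with $m\le i\le n$ lie within a distance $r'$ of
$Y'$, where $r'$ does not depend on $h$, $m$ or $n$. So $c$ moves each of them
by at most $\epsilon=2r'+\tau$. Take $R$ and $B$ from (c), and choose $k\ge1$
with $d_v(1,g^k)\ge R$. For $m\le i\le n-k$, the element $g^{-i}cg^i$ moves
both $1$ and $g^k$ by at most $\epsilon$. If $n-m\ge k+B$, two of these
elements coincide, and so $c\in E(g)$.

Now $E(g)$ is cyclic, and $\langle g\rangle$ and $\langle c\rangle$ are maximal
abelian, so $\langle c\rangle=E(g)=\langle g\rangle$. Since the edge groups are
pairwise nonconjugate, $g$ and $g'$ are the same entry of the list. Then $h$
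normalizes $\langle g\rangle$, so $h\in E(g)=\langle g\rangle$, and $Y,Y'$ come
from the same edge of $T$. There are only finitely many pairs $g,g'$ and
finitely many orbits of vertices, so the bound is uniform. This proves the
claim.
\medskip

By Theorem \ref{comb}, $X$ satisfies a linear isoperimetric inequality. The
graph of spaces has only finitely many cells outside the tables. Collapse a
maximal tree in its 1-skeleton. A loop in the new universal cover is the image
of a loop in $X$ which is longer by at most a constant factor. So we obtain a
model for $G$ relative to the union $\mathcal P$ of the families of the vertex
groups. This completes the induction.

It remains to identify $\mathcal P$. Let $H$ be a noncyclic abelian subgroup of
$G$ and let $1\ne g\in H$. By (b), $g$ lies in a conjugate of some
$P\in\mathcal P$, and by (a) this conjugate contains $H$. It also follows from
(a) that the members of $\mathcal P$ are maximal abelian and pairwise
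nonconjugate.
\end{proof}

As in \cite[Section 3]{Ali}, we quote from Sela's structure theory
\cite[Theorems 3.2 and 4.1]{Sel} the fact that every limit group lies in
$\mathcal C$.

\begin{cor}[Dahmani \cite{Dah}, Alibegovi\'c \cite{Ali}]
Every limit group is hyperbolic relative to its maximal noncyclic abelian
subgroups, taken up to conjugacy.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Ali} E.~Alibegovi\'c, {\it A combination theorem for relatively
hyperbolic groups}, Bull. London Math. Soc. 37 (2005), 459--466. Numbering as
in arXiv:math/0310257.

\bibitem{BF} M.~Bestvina and M.~Feighn, {\it A combination theorem for
negatively curved groups}, J. Differential Geom. 35 (1992), 85--101.

\bibitem{BW} H.~Bigdely and D.~T. Wise, {\it Quasiconvexity and relatively
hyperbolic groups that split}, Michigan Math. J. 62 (2013), 387--406.

\bibitem{Bow} B.~H. Bowditch, {\it Relatively hyperbolic groups}, Internat. J.
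Algebra Comput. 22 (2012), 1250016.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, {\it Metric spaces of
non-positive curvature}, Springer, Berlin, 1999.

\bibitem{Dah} F.~Dahmani, {\it Combination of convergence groups}, Geom.
Topol. 7 (2003), 933--963.

\bibitem{Hr} G.~C. Hruska, {\it Relative hyperbolicity and relative
quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010),
1807--1856.

\bibitem{KM} O.~Kharlampovich and A.~Myasnikov, {\it Hyperbolic groups and
free constructions}, Trans. Amer. Math. Soc. 350 (1998), 571--613.

\bibitem{OsM} D.~V. Osin, {\it Relatively hyperbolic groups: intrinsic
geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math.
Soc. 179 (2006), no.~843.

\bibitem{OsE} D.~V. Osin, {\it Elementary subgroups of relatively hyperbolic
groups and bounded generation}, Internat. J. Algebra Comput. 16 (2006),
99--118.

\bibitem{OsA} D.~V. Osin, {\it Relative Dehn functions of amalgamated products
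and HNN-extensions}, Contemp. Math. 394 (2006), 209--220.

\bibitem{OsH} D.~Osin, {\it Acylindrically hyperbolic groups}, Trans. Amer.
Math. Soc. 368 (2016), 851--888.

\bibitem{Sel} Z.~Sela, {\it Diophantine geometry over groups I:
Makanin--Razborov diagrams}, Publ. Math. Inst. Hautes \'Etudes Sci. 93 (2001),
31--105.

\end{thebibliography}

\end{document}
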